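\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{letthm}{Theorem}
\renewcommand*{\theletthm}{\Alph{letthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Spec}{Spec}

\title[Equidistribution by counting distinct preimages]{Equidistribution for maps of good reduction by counting distinct preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of Gignac's equidistribution of preimages theorem for maps of good reduction over nonarchimedean fields. Both the existence of the exceptional set and the equidistribution are read off from one quantity, the number of distinct preimages of a point under the iterates of the reduced map. The proof needs only that the reduced map be separable, and it gives an exponential estimate which is uniform in the starting point.
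\end{abstract}

\maketitle

\section{Introduction}

The backward orbits of an endomorphism of $\pr^r_\C$ of degree $d\geq 2$ nearly all have the same statistics. There is a largest proper Zariski closed set which is \emph{totally invariant}, that is, equal to its own preimage, and the iterated preimages of each point outside it equidistribute to a single probability measure. In dimension one this is due to Brolin \cite{Bro}, Ljubich \cite{Lju}, and Freire-Lopes-Ma\~n\'e \cite{FLM}. In higher dimensions it is due to Briend-Duval \cite{BD} and Dinh-Sibony \cite{DS03,DS08}, after work of Forn\ae ss-Sibony \cite{FS}.

Over a nonarchimedean field $K$ the question is posed on the Berkovich space $\pr^{r,\an}_K$. Favre and Rivera-Letelier \cite{FRL} settled the case $r=1$. Gignac \cite{Gig} conjectured that in general the preimages of a point equidistribute to the Chambert-Loir measure \cite{CL} of the smallest totally invariant Zariski closed set containing that point (one passes to an iterate and a component if this set is reducible). The main theorem of \cite{Gig} is the following.

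\begin{letthm}[Gignac]\label{thmA}
Let $K$ be a complete algebraically closed nonarchimedean field, whose absolute value may be trivial, with residue field $k$. Let $f$ be an endomorphism of $\pr^r_K$ of degree $d\geq2$ having good reduction $\tilde f\colon\pr^r_k\to\pr^r_k$, and assume $\mathrm{char}(k)\nmid d$.
\begin{enumerate}
\item[$1.$] Among the proper Zariski closed subsets of $\pr^r_k$ that are totally invariant for $\tilde f$, there is a largest one, $\E$.
\item[$2.$] If the reduction of $x\in\pr^{r,\an}_K$ lies outside $\E$, then $d^{-rn}f^{n*}\delta_x$ converges weakly to the Dirac mass at the Gauss point.
\end{enumerate}
Consequently the conjecture is true for $f$ whenever $\E=\varnothing$.
\end{letthm}

Our purpose is to give an elementary proof of this theorem and of its general form \cite[Theorem 8.4]{Gig}, which allows polarized endomorphisms of projective varieties and Radon measures in place of $\delta_x$. The general form is Theorem~\ref{equid} below. The argument in fact proves more. We state the stronger result here for projective space, writing $\red$ for the reduction map and $\deg W$ for the sum of the degrees of the components of $W$.

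\begin{letthm}\label{thmB}
In Theorem~\ref{thmA}, the hypothesis $\mathrm{char}(k)\nmid d$ can be weakened to the separability of $\tilde f$. Moreover, there are $C>0$ and $\lambda>1$, depending only on $f$, such that
\[
(d^{-rn}f^{n*}\delta_x)(\red^{-1}(W))\leq C\lambda^{-n}\deg W
\]
for all $n\geq0$, all Zariski closed $W\subsetneq\pr^r_k$, and all $x\in\pr^{r,\an}_K$ with $\red(x)\notin\E$.
\end{letthm}

The proof in \cite{Gig} finds $\E$ through the asymptotic multiplicities of $\tilde f$, using a semicontinuity theorem of Lejeune-Jalabert and Teissier and a theorem of Dinh on multiplicative cocycles \cite{Din}. It then analyzes limit measures by means of the measure theory on Noetherian spaces developed in \cite{Gig2}. A second approach is due to Xie \cite{Xie}, who builds an ergodic theory for the constructible topology. He shows that Radon measures in this topology are atomic, proves equidistribution of Ces\`aro means, and deduces the growth rate of the number of distinct preimages. His equidistribution result \cite[Corollary 5.10]{Xie} already assumes only separability, and it allows maps of dominant topological degree which are not polarized. It is stated for classical points whose reduction has a dense backward orbit, and does not include assertion (1). Our proof needs no asymptotic multiplicities, no measure theory on schemes, and no ergodic theory.

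The idea is to count first. By B\'ezout's theorem, the proportion $d^{-rn}\#\tilde f^{-n}(y)$ of distinct preimages converges uniformly in $y$, so its limit $u$ is lower semicontinuous. We \emph{define} $\E$ to be the zero set of $u$. Since $\pr^r_k$ is Noetherian, $u$ is at least some $c>0$ off $\E$. Thus a fraction at least $c$ of the mass of $d^{-rn}f^{n*}\delta_x$ is spread evenly over points with distinct reductions, and by B\'ezout's theorem again, few of these reduce into $W$. The rest of the mass is a combination of measures of the same form with smaller $n$, and is handled by induction.

The counting has its origin in complex dynamics. That B\'ezout's theorem makes the loss of inverse branches summable was used by Briend-Duval \cite{BD}, following Ljubich. Their paper also contains an exponential bound for the mass of the critical set, obtained by stratifying according to multiplicity. Dinh-Sibony \cite[\S6]{DS08} study exceptional sets by means of decreasing lower semicontinuous proportions of backward orbits. For endomorphisms of $\pr^r_\C$, the limit $u$, the rate of convergence to it, and the equality $\{u=0\}=\E$ are contained in a recent theorem of Liu-Yang-You \cite[Theorem C]{LYY}, who take the existence of $\E$ and the positivity of $u$ off $\E$ from the work of Dinh-Sibony. The plan of passing through the reduced map is Gignac's. What we add is that the count alone constructs $\E$ and the gap $c$, in any characteristic, and that this gap implies equidistribution by the induction in Proposition~\ref{estimate}.

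In \S2 we prove two elementary facts about fibers, and in \S3 we use them to construct $\E$. In \S4 we recall the definitions needed in the Berkovich setting and lift preimages from the residue field. Theorems~\ref{thmA} and~\ref{thmB} are proved in \S5. No result of \cite{Gig} or \cite{Xie} is used. The supplementary theorems of \cite{Gig}, on points which reduce into $\E$, are not considered here.

\section{Counting preimages on classical varieties}

Throughout this section and the next, $k$ is an algebraically closed field and $Y$ is an irreducible projective variety over $k$ of dimension $m\geq1$, regarded as a scheme. We fix a finite flat surjective morphism $g\colon Y\to Y$ and an ample line bundle $L$ with $g^*L\cong L^d$, where $d\geq2$. By the projection formula, $g$ has degree
\[
D:=d^m.
\]
After replacing $L$ by a power, we may use it to embed $Y$ in a projective space. The degree of a closed set is the sum of the degrees of its irreducible components.

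Preimages will be counted geometrically and \emph{without multiplicity}. That is, for $y\in Y$ we choose an algebraically closed field $k'\supseteq k$ and a point of $Y(k')$ lying over $y$, and we let $\#g^{-n}(y)$ be the number of its $g^n$-preimages in $Y(k')$. The number $\#(g^{-n}(y)\cap W)$, for $W$ closed, is defined likewise. Neither depends on the choices. Functions on $Y$ and membership in subsets of $Y$ are evaluated on a $k'$-point through its underlying scheme point.

The first lemma is the usual B\'ezout bound; compare \cite{BD} and \cite[Proposition 4.4]{Gig}.

\begin{lem}\label{bezout}
If $W\subsetneq Y$ is closed, then for all $y\in Y$ and $n\geq0$,
\[
D^{-n}\,\#(g^{-n}(y)\cap W)\leq d^{-n}\deg W.
\]
\end{lem}

\begin{proof}
We may assume that $W$ is irreducible, of dimension $q\leq m-1$, and, after extending scalars, that $y$ is a closed point. General hyperplanes $H_1,\dots,H_q$ through $y$ cut $g^n(W)$ in a finite set. As $g$ is finite, $W\cap g^{-n}(H_1)\cap\dots\cap g^{-n}(H_q)$ is finite too. It contains $g^{-n}(y)\cap W$, and its cardinality is at most the intersection number $(W\cdot(g^{n*}L)^q)=d^{nq}\deg W$.
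\end{proof}

\begin{lem}\label{lsc}
For all $n\geq 0$ and $i\geq1$, the set $\{y\in Y:\#g^{-n}(y)\geq i\}$ is open.
\end{lem}

\begin{proof}
Form the fiber product of $i$ copies of $g^n\colon Y\to Y$. Its structure map to $Y$ is finite and flat, hence open. The set in question is the image of the open set of $i$-tuples with pairwise distinct entries.
\end{proof}

\section{The exceptional set}

We now assume in addition that $g$ is \emph{separable}, meaning that the extension $k(Y)/g^*k(Y)$ is separable. This is automatic if $\mathrm{char}(k)\nmid d$, since the extension has degree $d^m$. Put
\[
u_n(y):=D^{-n}\,\#g^{-n}(y).
\]
Then $u_0\equiv1$, and by separability every $u_n$ equals $1$ at the generic point of $Y$. In view of Lemma~\ref{lsc}, $B:=\{u_1<1\}$ is a proper closed set. Each point of $g^{-n}(y)$ has at most $D$ preimages, and exactly $D$ unless it lies in $B$. Lemma~\ref{bezout} therefore gives
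\begin{equation}\label{loss}
0\leq u_n(y)-u_{n+1}(y)\leq D^{-n}\,\#(g^{-n}(y)\cap B)\leq d^{-n}\deg B.
\end{equation}
So the $u_n$ decrease, uniformly on $Y$, to a function $u\colon Y\to[0,1]$.

\begin{Def}
The \emph{exceptional set} of $g$ is $\E:=\{y\in Y:u(y)=0\}$.
\end{Def}

\begin{thm}\label{exceptional}
The exceptional set has the following properties.
\begin{enumerate}
\item[$1.$] It is a proper closed set, and there is a $c\in(0,1]$ such that $u\geq c$ on $Y\smallsetminus\E$.
\item[$2.$] It is totally invariant, and contains every totally invariant closed set $W\subsetneq Y$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The $u_n$ are lower semicontinuous by Lemma~\ref{lsc}, hence so is their uniform limit $u$. The sets $\{u\leq1/j\}$, $j\geq 1$, thus form a decreasing sequence of closed sets with intersection $\E$. As $Y$ is Noetherian, $\E=\{u\leq 1/j\}$ for some $j$, and we take $c=1/j$. The generic point is not in $\E$, because $u=1$ there.

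(2) For $y\in Y(k')$ we have $u_{n+1}(y)=D^{-1}\sum_{g(z)=y}u_n(z)$, and so $u(y)=D^{-1}\sum_{g(z)=y}u(z)$. Hence $g^{-1}(\E)\subseteq\E$. The closed sets $g^{-n}(\E)$ then decrease, so $g^{-n-1}(\E)=g^{-n}(\E)$ for some $n$. Applying the surjective map $g^n$ gives $g^{-1}(\E)=\E$. Finally, if $W\subsetneq Y$ is closed and totally invariant, and $y\in W$, then $g^{-n}(y)\subseteq W$. Lemma~\ref{bezout} gives $u_n(y)\leq d^{-n}\deg W$, so $y\in\E$.
\end{proof}

\begin{rem}
In \cite[Assumption 4.7]{Gig}, separability is required on every periodic subvariety, and in particular on $Y$ itself. Our hypothesis is strictly weaker. In characteristic $p$, the map $(s,t)\mapsto(s^p+s,t^p+t)$ extends to a separable endomorphism of $\pr^2_k$ which acts as Frobenius on the line at infinity.
\end{rem}

\section{Berkovich spaces and good reduction}

For the rest of the article, $K$ is a complete algebraically closed nonarchimedean field, possibly trivially valued, with valuation ring $K^\circ$ and residue field $k$. We let $f\colon X\to X$ be a polarized endomorphism of algebraic degree $d\geq2$ with good reduction. This means that we are given
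\begin{itemize}
\item a flat projective $K^\circ$-scheme $\mc X$, whose generic fiber $X$ and special fiber $Y$ are irreducible varieties of dimension $m\geq1$, and
\item a finite flat $K^\circ$-morphism $F\colon\mc X\to\mc X$ with generic fiber $f$, and an ample line bundle $\mc L$ on $\mc X$ with $F^*\mc L\cong\mc L^d$.
\end{itemize}
The special fiber of $F$ is the \emph{reduction} of $f$, which we denote by $g\colon Y\to Y$. We assume that $g$ is separable, and keep the notation $D$, $u_n$, $u$, $B$, $\E$, $c$ of \S\S2--3. The setting of the introduction is the case $\mc X=\pr^m_{K^\circ}$, $\mc L=\mc O(1)$.

We use the following basic properties of the analytification; see \cite[\S2.4, \S\S3.4--3.5]{Ber}. The space $X^\an$ is compact Hausdorff. Under the reduction map $\red\colon X^\an\to Y$, the preimage of a closed set is open. Exactly one point $\zeta\in X^\an$ reduces to the generic point of $Y$; for projective space it is the Gauss point.

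Let $x\in X^\an$ have completed residue field $\mathscr H(x)$. The preimages of $x$ in $X^\an$ are the points of the finite $\mathscr H(x)$-scheme $X_x$ obtained by pulling back $f$ along $\Spec\mathscr H(x)\to X$. The \emph{multiplicity} $m_f(x')$ of a preimage $x'$ is the $\mathscr H(x)$-dimension of the local ring of $X_x$ at $x'$. Equivalently, it is the rank of the analytic local ring at $x'$ over that at $x$, as in \cite[\S6]{Gig}: over a small affinoid neighborhood of $x$, the map splits into finite flat pieces, one for each preimage, and both numbers are the degree of the piece containing $x'$. One sets
\[
f^*\delta_x:=\sum_{f(x')=x}m_f(x')\,\delta_{x'}.
\]

It is easier to count after extending the field. Let $K'$ be a complete algebraically closed valued extension of $K$, with valuation ring $R$ and (algebraically closed) residue field $k'$. A point $a\in X(K')$ determines a point $\rho(a)\in X^\an$. By properness it also extends to an $R$-point of $\mc X$, whose special fiber $\bar a\in Y(k')$ lies over $\red(\rho(a))$. Every $x\in X^\an$ is of the form $\rho(a)$ for a suitable $K'$, namely a completed algebraic closure of $\mathscr H(x)$. For $a\in X(K')$ we write $f^{-1}(a)$ for the set of its preimages in $X(K')$, and put
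\[
f^*\delta_a:=\sum_{b\in f^{-1}(a)}e(b)\,\delta_b,
\]
where $e(b)\geq1$ is the length at $b$ of the scheme-theoretic fiber of $f$ over $a$.

\begin{lem}\label{lift}
Let $a\in X(K')$.
\begin{enumerate}
\item[$1.$] The measure $f^*\delta_a$ has mass $D$, and $b\mapsto\bar b$ maps $f^{-1}(a)$ onto $g^{-1}(\bar a)$.
\item[$2.$] One has $\rho_*f^*\delta_a=f^*\delta_{\rho(a)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pull-back of $F$ along $a\colon\Spec R\to\mc X$ is $\Spec A$, where $A$ is a finite flat, hence free, $R$-algebra. The fibers over $a$ and $\bar a$ have coordinate rings $A\otimes_RK'$ and $A\otimes_Rk'$. The second has dimension $D$, so the first does too. A point $z\in g^{-1}(\bar a)$ is a maximal ideal $\mathfrak n$ of $A$. By going-down for flat maps, $\mathfrak n$ contains a prime $\mathfrak p$ with $\mathfrak p\cap R=0$. This prime is the kernel of an $R$-algebra map $A\to K'$, that is, of a point $b\in f^{-1}(a)$. The image $A/\mathfrak p$ is integral over $R$, so it equals $R$. Its only maximal ideal is then $\mathfrak n/\mathfrak p$, which says that $\bar b=z$.

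(2) Let $x=\rho(a)$. The fiber over $a$ is $X_x\otimes_{\mathscr H(x)}K'$, and its point $b$ lies over the point $\rho(b)$ of $X_x$. Extension of scalars preserves dimension, so $\sum_{\rho(b)=x'}e(b)=m_f(x')$ for each $x'\in X_x$.
\end{proof}

\begin{rem}\label{radon}
The pull-back of a general Radon measure $\mu$ is defined by $\int\varphi\,d(f^*\mu)=\int f_*\varphi\,d\mu$, where $(f_*\varphi)(x):=\int\varphi\,d(f^*\delta_x)$. This presupposes that $f_*$ preserves continuity. That fact plays no role in Theorems~\ref{thmA} and~\ref{thmB}, but we include the reason. Let $U\subseteq X$ be an affine open set such that $\mc O(f^{-1}U)$ is free over $\mc O(U)$, and let $h\in\mc O(f^{-1}U)$ have characteristic polynomial $\sum_i\gamma_iT^i$ over $\mc O(U)$. By Lemma~\ref{lift}(2), $(f_*|h|)(x)$ is the sum of the absolute values of the roots of the monic polynomial $\sum_i\gamma_i(x)T^i$. By the Newton polygon, this is a continuous function of the numbers $|\gamma_i(x)|$, hence of $x\in U^\an$. The functions $|h|$ span an algebra which contains the constants and separates points. By Stone-Weierstrass it is dense in $C^0(f^{-1}(V))$ for each compact $V\subseteq U^\an$. Since $\sup_V|f_*\varphi|\leq D\sup_{f^{-1}(V)}|\varphi|$, it follows that $f_*\varphi$ is continuous for every $\varphi\in C^0(X^\an)$.
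\end{rem}

\section{Equidistribution of preimages}

We keep the setup of \S4. The series $\sum_{j\geq1}d^{1-j}(\lambda^j-1)$ converges for $1\leq\lambda<d$, and its sum tends to $0$ as $\lambda\to1$. We may therefore fix $\lambda\in(1,d)$ such that
\begin{equation}\label{lambda}
\deg B\cdot\sum_{j\geq1}d^{1-j}(\lambda^j-1)\leq c/2.
\end{equation}

\begin{prop}\label{estimate}
Let $W\subsetneq Y$ be closed, and put $M:=(2/c)\deg W$. If $x\in X^\an$ and $\red(x)\notin\E$, then for all $n\geq0$,
\[
(D^{-n}f^{n*}\delta_x)(\red^{-1}(W))\leq M\lambda^{-n}.
\]
\end{prop}

\begin{proof}
Choose $K'$ so that $x\in\rho(X(K'))$, and set
\[
\Omega:=\{a\in X(K'):\bar a\notin\E\},\qquad Z:=\{a\in X(K'):\bar a\in W\}.
\]
Since $\E$ is totally invariant, preimages of points of $\Omega$ lie in $\Omega$. Let $P:=D^{-1}f^*$, acting linearly on finitely supported measures on $X(K')$. It preserves positivity and total mass. By Lemma~\ref{lift}(2), it is enough to show that
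\begin{equation}\label{goal}
(P^n\delta_a)(Z)\leq M\lambda^{-n}\qquad\text{for all }a\in\Omega.
\end{equation}
Fix $n\geq0$ and $a\in\Omega$, and assume inductively that \eqref{goal} holds for all exponents less than $n$.

Starting from $S_0=\{a\}$, use Lemma~\ref{lift}(1) to choose successively sets $S_j\subseteq f^{-1}(S_{j-1})$ containing exactly one lift of each point of $g^{-j}(\bar a)$. Define
\[
\nu_j:=D^{-j}\sum_{b\in S_j}\delta_b\quad(j\geq0),\qquad\sigma_j:=P\nu_{j-1}-\nu_j\quad(j\geq1).
\]
The measure $P\nu_{j-1}$ gives mass at least $D^{-j}$ to each point of $f^{-1}(S_{j-1})$. Hence $\sigma_j$ is a \emph{positive} measure. It is supported in $\Omega$, and its mass is $p_j:=u_{j-1}(\bar a)-u_j(\bar a)$. We have $\sum_jp_j=1-u(\bar a)\leq1-c$ by Theorem~\ref{exceptional}, and $p_j\leq d^{1-j}\deg B$ by \eqref{loss}. Together with \eqref{lambda}, this gives
\[
\sum_{j\geq1}p_j\lambda^j=\sum_{j\geq1}p_j+\sum_{j\geq1}p_j(\lambda^j-1)\leq1-c/2.
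\]
Now evaluate on $Z$ the telescoping identity
\[
P^n\delta_a=\nu_n+\sum_{j=1}^nP^{n-j}\sigma_j,
\]
in which the sum is empty if $n=0$. The points of $S_n$ have distinct reductions, so Lemma~\ref{bezout} gives $\nu_n(Z)\leq d^{-n}\deg W\leq(c/2)M\lambda^{-n}$. The inductive hypothesis gives $(P^{n-j}\sigma_j)(Z)\leq p_jM\lambda^{j-n}$. Therefore
\[
(P^n\delta_a)(Z)\leq M\lambda^{-n}\Big(\frac c2+\sum_{j=1}^np_j\lambda^j\Big)\leq M\lambda^{-n}.\qedhere
\]
\end{proof}

Only the compactness of $X^\an$ is needed to pass from this estimate to weak convergence.

\begin{thm}[Equidistribution]\label{equid}
Let $X$ be an irreducible projective variety of dimension $m$ over $K$, and let $f\colon X\to X$ be a polarized endomorphism of algebraic degree $d\geq2$ with good reduction $g\colon Y\to Y$. Assume that $g$ is separable. Then $g$ has a largest totally invariant closed set $\E\subsetneq Y$. For every Radon probability measure $\mu$ on $X^\an$ with $\mu(\red^{-1}(\E))=0$, the measures $d^{-mn}f^{n*}\mu$ converge weakly to $\delta_\zeta$, where $\zeta$ is the point reducing to the generic point of $Y$.
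\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{exceptional}. Let $\varphi\in C^0(X^\an)$ and $\varepsilon>0$. The open sets $\red^{-1}(W)$, for $W\subsetneq Y$ closed, cover $X^\an\smallsetminus\{\zeta\}$, and their family is stable under finite unions. So one of them contains the compact set $\{|\varphi-\varphi(\zeta)|\geq\varepsilon\}$. Applying Proposition~\ref{estimate} to this $W$, we find
\[
\Big|\int\varphi\,d(D^{-n}f^{n*}\delta_x)-\varphi(\zeta)\Big|\leq\varepsilon+2\|\varphi\|_\infty M\lambda^{-n}
\]
for every $x\notin\red^{-1}(\E)$. Integrating in $x$ against $\mu$ gives the same bound with $\mu$ in place of $\delta_x$. Now let $n\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Take $\mc X=\pr^r_{K^\circ}$ and $g=\tilde f$. If $\mathrm{char}(k)\nmid d$, then $g$ is separable, as noted in \S3. For any separable $g$, assertions (1) and (2) follow from Theorem~\ref{equid} with $\mu=\delta_x$, and the estimate in Theorem~\ref{thmB} is Proposition~\ref{estimate}, with $C=2/c$.

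Suppose finally that $\E=\varnothing$. Let $x\in\pr^{r,\an}_K$, and let $V\subseteq\pr^r_K$ be a totally invariant Zariski closed set with $x\in V^\an$. The closed set $V^\an$ contains all iterated preimages of $x$, so by (2) it contains the Gauss point. Since the Gauss point is a norm, $V=\pr^r_K$. The limit predicted by the conjecture is thus the Chambert-Loir measure of $f$ on $\pr^{r,\an}_K$. This measure is the Dirac mass at the Gauss point, because the canonical metric of $f$ is the one defined by the model $(\pr^r_{K^\circ},\mc O(1))$. The conjecture for $f$ is therefore assertion (2).
\end{proof}

\end{document}
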